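# Bragg response and continuum mode of a superfluid Fermi gas interacting in all partial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contact BCS theory predicts that the collective mode in the pair-breaking continuum of a superfluid Fermi gas is masked by a background in the long-wavelength density response, and that its dispersion coefficient depends on the interaction strength. We calculate the zero-temperature Bragg response near the edge of the continuum in the random phase approximation, with interactions in any number of partial waves. Both predictions are special to a pure $s$-wave interaction. Any nonzero $d$-wave coupling makes the resonant part of the density response proportional, at small wave number, to the modulus-modulus response of the order parameter, with a coefficient fixed by the scattering length. If all the higher even waves also interact, the line shape has no free parameter, and its pole is that of Andrianov and Popov at every positive chemical potential.

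## 1 Introduction

Superfluid gases of spin-1/2 fermionic atoms are now probed by Bragg spectroscopy with enough resolution to locate their pair-breaking threshold [1, 2]. The scattering length $a$ can be tuned across the BEC-BCS crossover. We consider the unpolarized gas at zero temperature, when the quasiparticle energy $\varepsilon_k$ reaches its minimum $\Delta$ at a wave number $k_0>0$. In BCS theory this means a chemical potential $\mu>0$. We set $\hbar=1$.

At wave vector $\mathbf q\neq0$, the two-quasiparticle continuum contains a collective mode, often called the Higgs mode. It is a pole of the analytically continued response, at the energy $2\Delta+\zeta\,\mu q^2/(2m\Delta)$ for small $q$. Andrianov and Popov [3] found it at weak coupling, where $\zeta$ takes the value

$$\zeta_0\simeq0.2369-0.2956\,\mathrm i .$$

In the crossover, the random phase approximation (RPA) with contact interactions gives a coefficient that varies with $\Delta/\mu$, and whose real part is negative for $\Delta/\mu>1.21$ [4, 5].

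Can a Bragg experiment see this mode? Castin [6] obtained the responses at small $q$ in a window of width $O(q^2)$ around $2\Delta$. He concluded that the mode can be extracted from the response of the order parameter modulus, but not from that of the density, where it stays below the background. Kurkjian, Tempere and Klimin [7] found a local extremum of the density response at strong coupling, and proposed working at $q\approx k_0$.

These calculations keep only an $s$-wave interaction. Yet the medium induces interactions in every partial wave, even for zero-range forces [8, 9]. At $q=0$, higher waves are known to bind excitons [10] and to remove the threshold singularity of Raman spectra [11]. At $q\neq0$, the $d$-wave exciton has been studied in weakly coupled two-dimensional superconductors [12], including its coupling to the Higgs mode at first order in particle-hole asymmetry [13]. It is also known that a momentum-dependent $s$-wave interaction [14] or quantum fluctuations [15] can detach the $q=0$ mode from $2\Delta$. We have found no study of what higher waves do to the continuum mode and to its Bragg signal as $q\to0$.

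We show that they are a singular perturbation, since their effective strength grows as $1/q$. We derive the threshold response (11) for a general rotation-invariant interaction, and the formulas of [6] are one special case of it. In the generic case the background that masks the mode disappears, and the density alone gives the line shape of the modulus-modulus response, equation (21).

## 2 Response functions with interactions in all partial waves

In the RPA [16], a density probe creates singlet pairs of quasiparticles with wave vectors $\mathbf q/2\pm\mathbf k$. We label these two wave vectors by $\pm$, and the pair has energy $E=\varepsilon_++\varepsilon_-$. The forward and backward amplitudes form a two-component function $(X,Y)$, even in $\mathbf k$. Let $\sigma=\mathrm{diag}(1,-1)$ and $(f,f')=\int\frac{\mathrm d^3k}{(2\pi)^3}f\cdot f'$. At complex energy $z$, the susceptibility between observables $A$ and $B$ is

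$$\chi_{AB}=(f_A,\mathcal Gf_B),\qquad\mathcal G=(z\sigma-\mathcal H)^{-1},\qquad\mathcal H=E+\mathcal V,\tag{1}$$

where $\mathcal V$ is the interaction. We write $\mathcal G_0=(z\sigma-E)^{-1}$. In terms of the Bogoliubov amplitudes $U,V$, the phase, modulus and density vertices are

$$v_1=\frac{U_+U_-+V_+V_-}{\sqrt2}\binom{1}{-1},\quad v_2=\frac{U_+U_--V_+V_-}{\sqrt2}\binom11,\quad v_3=\frac{U_+V_-+V_+U_-}{\sqrt2}\binom11 .\tag{2}$$

The density corresponds to $f_\rho=\sqrt2\,v_3$. For a contact interaction of bare strength $g_0$, one has $\mathcal V=g_0\sum_i|v_i)(v_i|$ and $f_{|\Delta|}=-g_0v_2/\sqrt2$. Equation (1) then reproduces the susceptibilities of [6].

We now allow any finite list of real vertices $v_n(k,u;q)$, where $u$ is the cosine of the angle between $\mathbf k$ and $\mathbf q$. They are smooth, even in $q$, independent of $u$ at $q=0$, and decrease fast enough at large $k$. The energy $\varepsilon_k$ is smooth and isotropic, grows at large $k$, and has a single nondegenerate minimum.

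Functions of $u$ carry the bilinear product $\langle x,y\rangle=\int_0^1\mathrm du\,x\cdot y$, with orthonormal basis $|\ell\rangle=\sqrt{2\ell+1}\,P_\ell(u)$, $\ell$ even. Let $\Gamma x=\sum_nx_n(u)v_n$. We take

$$\mathcal V=\Gamma C\,\Gamma^T,\qquad C=C_0+O(q^2),\qquad C_0=\sum_\ell C^{(\ell)}\otimes|\ell\rangle\langle\ell| .\tag{3}$$

Here $C$ is real, symmetric, bounded, and a smooth rotation-covariant function of $\mathbf q$. Infinitely many of the matrices $C^{(\ell)}$ may be nonzero. A pair interaction with radial form factor $\varphi(k)$ uses the vertices $\varphi v_1$ and $\varphi v_2$, and a Landau interaction uses $\varphi v_3$.

Probes are added to the list of vertices with zero coupling, so that $f_A=\Gamma e_A$ with $e_A(q)=e_A(0)+O(q^2)$. Equation (1) becomes

$$\chi_{AB}=\langle e_A,\Pi(1-C\Pi)^{-1}e_B\rangle,\qquad\Pi_{nn'}(u)=\int_0^\infty\frac{k^2\mathrm dk}{2\pi^2}\,v_n\cdot\mathcal G_0v_{n'} .\tag{4}$$

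The matrix $\Pi$ acts by multiplication in $u$, whereas $C_0$ is diagonal in $\ell$.

A zero-range $s$-wave interaction fits in this scheme. Its Hartree term vanishes with $g_0$, and $g_0$ then enters only through $\Pi_{ii}-1/g_0$ for $i=1,2$. These combinations are finite by the gap equation $1/g_0=-\int\frac{\mathrm d^3k}{(2\pi)^3}\frac1{2\varepsilon_k}$. We may therefore replace $g_0$ by any finite $\tilde g\ne0$, and $\Pi_{ii}$ by $\Pi_{ii}-1/g_0+1/\tilde g$. This only adds a constant to $\chi_{|\Delta||\Delta|}$.

Finally, we assume that the ground state is self-consistent. At $q=0$, the vector $\sigma f_\rho$ generates a global change of phase, so $\mathcal H$ annihilates it. Hence $h=\mathcal H\sigma f_\rho/q^2$ has a finite limit at $q=0$. By rotation covariance, this limit contains only the waves $\ell=0$ and $\ell=2$.

From $(z\sigma-\mathcal H)\sigma f_\rho=zf_\rho-q^2h$ we get $\mathcal Gf_\rho=(\sigma f_\rho+q^2\mathcal Gh)/z$. Since $\sigma f_\rho$ is orthogonal to $f_\rho$ and to $f_{|\Delta|}$,

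$$\chi_{\rho\rho}=\frac{q^2(\sigma f_\rho,h)}{z^2}+\frac{q^4}{z^2}\,\chi_{hh},\qquad\chi_{|\Delta|\rho}=\frac{q^2}{z}\,\chi_{|\Delta|h}.\tag{5}$$

We treat $h$ as a new probe.

## 3 At the edge of the continuum

We use the frequency scaling of [4, 6],

$$z=2\Delta+Q^2\zeta,\qquad Q^2=\tfrac14\varepsilon''(k_0)\,q^2,\qquad\kappa(u)=\sqrt{u^2-\zeta},\quad\mathrm{Re}\,\kappa>0 .\tag{6}$$

In BCS theory $Q^2=\mu q^2/(2m\Delta)$. We let $q\to0$ with $\zeta$ in a compact subset of the upper half-plane, so that $-\mathrm{Im}\,\kappa\ge c>0$ for all $u$. This describes a measurement whose resolution is any fixed fraction of the width of the mode. Below, values on the real axis and poles always refer to the limiting function of $\zeta$.

**Expansion of $\Pi$.** Only the $X$ component near $k_0$ is singular. The rest of the integral in (4) equals its value at $z=2\Delta$, $q=0$, up to $O(Q^2)$.

At fixed $u$, the minimum of $E$ over $k$ is $E_{\min}=2\Delta+Q^2u^2+O(Q^4)$. Near this minimum we define a smooth increasing variable $t(k)$ by $E=E_{\min}+t^2$. We also set

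$$p^2=E_{\min}-z,\qquad b(t)=\Big[\frac{k^2}{2\pi}\frac{\mathrm dk}{\mathrm dt}\Big]^{1/2}v_X ,$$

where $v_X$ is the column of the $X$ components of the vertices. Thus $p=Q\kappa\,[1+O(Q^2)]$.

Let $\Phi(t)$ be $bb^T$ times a smooth cutoff equal to one near $t=0$, and write its even part as $\Phi(0)+t^2\Phi_2(t)$. The singular contribution to $\Pi$ is

$$-\frac1\pi\int\frac{\Phi\,\mathrm dt}{t^2+p^2}=-\frac{\Phi(0)}p-\frac1\pi\int\Phi_2\,\mathrm dt+p\,\Phi_2(0)+\frac{p^2}\pi\int\frac{\Phi_2(t)-\Phi_2(0)}{t^2+p^2}\,\mathrm dt .\tag{7}$$

The last term is $O(Q^2)$. Indeed, its numerator is bounded by a constant times $t^2/(1+t^2)$, and $p^2$ stays in a sector that avoids the negative real axis.

At $t=0$ one has $\Phi_2=b'b'^T+\frac12(bb''^T+b''b^T)$. We absorb the terms in $b''$ into the first term of (7) by setting $\alpha_Q=(Q\kappa/p)^{1/2}[b(0)-p^2b''(0)/2]$. Then, uniformly in $u$,

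$$\Pi=-\frac{\alpha_Q\alpha_Q^T}{Q\kappa}+\Pi',\qquad\Pi'=R+Q\kappa\,\beta\beta^T+O(Q^2),\qquad\alpha_Q=\alpha+O(Q^2).\tag{8}$$

Here $\alpha=b(0)$ and $\beta=b'(0)$ are taken at $q=0$, and $R$ is the finite part of $\Pi$ at $z=2\Delta$, $q=0$. All three are real and independent of $u$ and $\zeta$.

**Resummation.** We assume that $1-C_0R$ has a bounded inverse, which we check for our application in section 4. Define

$$T=(1-C_0R)^{-1}C_0,\qquad K=\alpha^TT\alpha,\qquad D=\alpha^TT\beta,\qquad s_A=\alpha^T(1-C_0R)^{-1}e_A(0).\tag{9}$$

The operators $K$ and $D$ are diagonal in $\ell$, with real eigenvalues $K_\ell$ and $D_\ell$. The probe strength $s_A$ is a real function of $u$, and it contains the same partial waves as the probe.

The total field $\psi$ obeys $\psi=e_B+C\Pi\psi$. With $y=-\alpha_Q^T\psi/(Q\kappa)$, equation (8) gives $\psi=(1-C\Pi')^{-1}(e_B+C\alpha_Qy)$. Solving for $y$ and forming $\chi_{AB}=\langle e_A,\Pi\psi\rangle$, we obtain exactly

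$$\chi_{AB}=\langle e_A,\Pi'(1-C\Pi')^{-1}e_B\rangle-\langle\tilde s_A,N^{-1}\tilde s_B\rangle ,\tag{10}$$

where

$$\tilde s_A=\alpha_Q^T(1-C\Pi')^{-1}e_A=s_A+O(Q),$$
$$N=Q\kappa+\alpha_Q^T(1-C\Pi')^{-1}C\alpha_Q=K+Q\Lambda+O(Q^2),\qquad\Lambda=\kappa+D\kappa D .$$

Since $K$ and $D$ are real and symmetric, every $y$ satisfies

$$-\mathrm{Im}\langle y^*,(K+Q\Lambda)y\rangle\ge cQ\|y\|^2 .$$

Both $(K+Q\Lambda)^{-1}$ and $N^{-1}$ therefore have norm $O(1/Q)$, whatever the signs and sizes of the $K_\ell$. Their difference is $O(1)$, and so is the first term of (10). We arrive at

$$\boxed{\chi_{AB}=-\big\langle s_A,\,[K+Q(\kappa+D\kappa D)]^{-1}s_B\big\rangle+O(1).}\tag{11}$$

The remainder is uniform in the couplings as long as $C$ and $(1-C_0R)^{-1}$ stay bounded.

Near $k_0$ the relative motion of the two quasiparticles is one-dimensional. The number $K_\ell$ is their contact coupling in the wave $\ell$, and $Q\kappa$ plays the role of their relative momentum. In one dimension any nonzero contact coupling becomes impenetrable at low momentum. The method is a many-channel version of the threshold expansion for one-dimensional Schrödinger operators [17].

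**Long-wavelength limit.** We allow the $s$ wave to be near a threshold resonance, $K_0=Q\delta$ with $\delta$ fixed. The couplings for $\ell\ge2$ are held fixed. Let $K'$ be the part of $K$ with $\ell\ge2$, let $\mathcal P$ be the projector on its kernel, and set $\Lambda_\delta=\Lambda+\delta|0\rangle\langle0|$.

The vector $y_Q=(K'/Q+\Lambda_\delta)^{-1}s_B$ is bounded by the estimate above. It satisfies

$$K'y_Q=Q(s_B-\Lambda_\delta y_Q),\qquad\mathcal P\Lambda_\delta y_Q=\mathcal Ps_B .$$

Any weak limit point $y$ thus obeys $y=\mathcal Py$ and $\mathcal P\Lambda_\delta\mathcal Py=\mathcal Ps_B$. The same estimate shows that this equation has a unique solution. Hence

$$\lim_{q\to0}Q\chi_{AB}=-\big\langle\mathcal Ps_A,(\mathcal P\Lambda_\delta\mathcal P)^{-1}\mathcal Ps_B\big\rangle .\tag{12}$$

Two consequences follow. Write $s_A^{(0)}=\langle0|s_A\rangle$.

First, suppose only that $K_2\neq0$. The probe $h$ contains only $s$ and $d$ waves, and $f_{|\Delta|}$ only an $s$ wave. Both $\mathcal Ps_h$ and $\mathcal Ps_{|\Delta|}$ are then multiples of $|0\rangle$. If $s^{(0)}_{|\Delta|}\ne0$, equations (5) and (12) give

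$$\chi_{\rho\rho}=\frac{q^2(\sigma f_\rho,h)}{4\Delta^2}+\gamma^2\chi_{|\Delta||\Delta|}+o(q^3),\qquad\chi_{|\Delta|\rho}=\gamma\,\chi_{|\Delta||\Delta|}+o(q),\qquad\gamma=\frac{q^2}{2\Delta}\frac{s_h^{(0)}}{s_{|\Delta|}^{(0)}} .\tag{13}$$

The first term of $\chi_{\rho\rho}$ is real and independent of $\zeta$. The three responses have the same line shape.

Second, suppose that $K_\ell\ne0$ for every even $\ell\ge2$. Then $\mathcal P=|0\rangle\langle0|$, and

$$\lim_{q\to0}Q\chi_{AB}=-\frac{s_A^{(0)}s_B^{(0)}}{(1+D_0^2)\,J(\zeta)+\delta},\tag{14}$$

$$J(\zeta)=\int_0^1\kappa\,\mathrm du=\frac1{2\mathrm i}\Big[\sqrt{\zeta-1}+\zeta\,\mathrm{asin}\frac1{\sqrt\zeta}\Big].\tag{15}$$

The line shape depends on the interaction only through $\delta/(1+D_0^2)$. For $\delta=0$, the mode is the zero of the continuation of $J$ through $[0,1]$. This is the Andrianov-Popov equation, whose root is $\zeta_0$ [3, 4].

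For $K_0<0$, set $Q_b=-K_0/(1+D_0^2)$. On the negative real axis $J$ decreases from $+\infty$ to $J(0)=1/2$. Equation (14) therefore has an undamped pole exactly when $Q<2Q_b$. For $Q\ll Q_b$, the expansion $J\simeq\sqrt{1/3-\zeta}$ places it at $z\simeq2\Delta-Q_b^2+Q^2/3$. This extends the $q=0$ bound state of [14] to nonzero $q$.

## 4 Across the BEC-BCS crossover

We now take the zero-range gas of [6] and add arbitrary $q$-independent couplings in the even waves $\ell\ge2$. The isotropic ground state is unchanged: $\varepsilon_k=(\xi_k^2+\Delta^2)^{1/2}$, with $\xi_k=k^2/2m-\mu$ and $k_0=\sqrt{2m\mu}$.

If the added couplings are uniformly small, $1-C_0R$ is invertible for $\ell\geq2$. For example, a pair interaction of strength $g_\ell$ gives $K_\ell=g_\ell\,\alpha_1^2\varphi(k_0)^2[1+O(g_\ell)]$. This is nonzero if $g_\ell$ is small and nonzero and $\varphi(k_0)\neq0$.

**The probe $h$.** The relations $\varepsilon U=\xi U+\Delta V$ and $\varepsilon V=-\xi V+\Delta U$, together with the gap equation, give for the contact part

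$$q^2h=\frac{\mathbf k\cdot\mathbf q}{m}(U_+V_--V_+U_-)\binom1{-1},\qquad h\underset{q\to0}{\longrightarrow}\frac{k^2u^2\Delta}{2m^2\varepsilon_k^2}\binom1{-1}.\tag{16}$$

It follows that

$$(\sigma f_\rho,q^2h)=2\int\frac{\mathrm d^3k}{(2\pi)^3}\frac{\mathbf k\cdot\mathbf q}m(V_-^2-V_+^2)=\frac{\rho q^2}m .$$

The added couplings act only on the anisotropic part of $\Gamma^T\sigma f_\rho$, which is a $d$ wave of order $q^2$ up to $O(q^4)$. They change the last expression by $O(q^4)$, and they leave the $s$-wave part of $h$ unchanged at $q=0$.

**The $s$ wave.** At $q=0$ one has $v_1=(1,-1)/\sqrt2$ and $v_2=(\xi_k/\varepsilon_k)(1,1)/\sqrt2$, with $\xi_k\simeq\sqrt\Delta\,t$ near $k_0$. Thus

$$\alpha_1^2=\frac{mk_0\sqrt\Delta}{4\pi},\qquad\alpha_2=0,\qquad\beta_2=\frac{\alpha_1}{\sqrt\Delta}.$$

Let $S$ be the $2\times2$ block $R_{ij}-\delta_{ij}/\tilde g$. At $z=2\Delta$ the integrand of $S_{22}$ is $-1/(2\varepsilon_k)+1/(2\varepsilon_k)=0$, and that of $S_{12}$ is $-\Delta/(2\varepsilon_k\xi_k)$. So

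$$S_{22}=0,\qquad S_{12}=-\frac{mk_0}{4\pi}\,r,\qquad r=\frac\Delta\pi\ \mathrm{p.v.}\!\int_{-\mu}^\infty\frac{\sqrt{1+\xi/\mu}}{\xi\sqrt{\xi^2+\Delta^2}}\,\mathrm d\xi .\tag{17}$$

Pairing $\xi$ with $-\xi$ shows that $r>0$. The matrix $S$ is therefore invertible, which completes the check of our assumption on $1-C_0R$. Using $T=-S^{-1}$, $(S^{-1})_{11}=0$ and $(S^{-1})_{12}=1/S_{12}$, we find

$$K_0=0,\qquad D_0=\frac1r,\qquad s^{(0)}_{|\Delta|}=\frac{\alpha_1}{\sqrt2\,S_{12}} .\tag{18}$$

The zero-range gas is thus exactly at the threshold resonance.

Let $h^{(0)}$ be the angular average of the limit in (16), and $\alpha_h$ its component in $\alpha$. The phase field that it induces is $-R_{2h}/S_{12}$, so

$$s_h^{(0)}=\alpha_h-\frac{\alpha_1R_{2h}}{S_{12}}=-\frac{\alpha_1}{S_{12}}\Big(v_2,\mathcal G_0\Big[h^{(0)}-\frac{\alpha_h}{\alpha_1}v_1\Big]\Big)_{z=2\Delta}.$$

The square bracket equals $\xi_k(\Delta^2-\mu\xi_k)/(3m\Delta\varepsilon_k^2)$ times $(1,-1)$. It vanishes at $k_0$, so the integral converges, and

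$$\frac{s_h^{(0)}}{s^{(0)}_{|\Delta|}}=\frac1{3m}\int\frac{\mathrm d^3k}{(2\pi)^3}\frac{\Delta^2-\mu\xi_k}{\varepsilon_k^3}=\frac1{12\pi a}.\tag{19}$$

The last equality comes from the gap equation

$$\frac m{4\pi a}=\int\frac{\mathrm d^3k}{(2\pi)^3}\Big(\frac m{k^2}-\frac1{2\varepsilon_k}\Big).$$

Its right-hand side is homogeneous of degree $1/2$ in $(\mu,\Delta)$. It is therefore unchanged by $2(\mu\partial_\mu+\Delta\partial_\Delta)$, and applying this operator produces the integral in (19).

**Results.** As soon as $K_2\neq0$, equation (13) holds with

$$\gamma=\frac{q^2}{24\pi a\Delta}.\tag{20}$$

If all the even waves $\ell\ge2$ interact, equations (14) and (18) give

$$\boxed{\begin{aligned}\chi_{|\Delta||\Delta|}&=-\frac{4\pi\Delta}{(1+r^2)k_0^2\,q}\,\frac1{J(\zeta)}+o(1/q),\\ \chi_{|\Delta|\rho}&=-\frac{q}{6(1+r^2)k_0^2\,a}\,\frac1{J(\zeta)}+o(q),\\ \chi_{\rho\rho}&=\frac{\rho q^2}{4m\Delta^2}-\frac{q^3}{144\pi(1+r^2)(k_0a)^2\Delta}\,\frac1{J(\zeta)}+o(q^3).\end{aligned}}\tag{21}$$

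None of the added couplings appears in these leading terms. The pole is at $\zeta_0$ for every $\Delta/\mu$. In particular, its real part no longer changes sign in the crossover.

The factor $1/a$ has a known origin. At small $q$, the density response measures the shear and bulk viscosity spectra [18], and the bulk part is the contact correlation function divided by $a^2$ [19]. What we find is that the $d$-wave interaction suppresses the shear part near threshold, leaving only the contact, which is proportional to $|\Delta|^2$ in BCS theory.

**Comparison with the pure contact interaction.** Without added couplings, $K=0$ and $D=|0\rangle\langle0|/r$. Equations (16) to (19) give

$$s_h=s^{(0)}_{|\Delta|}\Big[\frac1{12\pi a}-\frac{\mu k_0r}{2\pi\Delta}\Big(u^2-\frac13\Big)\Big].$$

With $I_n=\int_0^1u^{2n}\kappa^{-1}\mathrm du$, the inverse in (11) is explicit:

$$-Q\chi_{hh}\to\int_0^1\frac{s_h^2}{\kappa}\,\mathrm du-\frac{J}{r^2+I_0J}\Big(\int_0^1\frac{s_h}\kappa\,\mathrm du\Big)^2 .\tag{22}$$

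The condition $r^2+I_0J=0$ is the mode equation of [4]. For $r\to0$, equation (22) gives the term $-q^3\mu^2(I_2-I_1^2/I_0)/(4\pi\Delta^3)$ in $\chi_{\rho\rho}$, which is the weak-coupling result of [6].

Reference [6] also notes, without an explanation, that these coefficients are purely imaginary for real $\zeta>1$. In that range $\kappa$ is imaginary for all $u$. At $\delta=0$, expression (12) is homogeneous of degree $-1$ in $\kappa$ with real coefficients, which accounts for the observation.

**Visibility of the mode.** For real $\zeta=\nu\in\,]0,1[$,

$$J=\frac12\Big[\sqrt{1-\nu}-\nu\,\mathrm{argch}\frac1{\sqrt\nu}\Big]-\frac{\mathrm i\pi\nu}4 .$$

The Bragg absorption is proportional to $\nu/|J|^2$, and it peaks near $\nu=0.4$. Since $J'=-I_0/2$ and $2J=\sqrt{1-\zeta}-\zeta I_0$, the residue of $1/J$ at the pole is

$$Z=-\frac{2\zeta_0}{\sqrt{1-\zeta_0}}\simeq-0.395+0.739\,\mathrm i .$$

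Reference [6] measures visibility by the ratio of the modulus of the pole term to that of the remainder, at $\nu=\mathrm{Re}\,\zeta_0$. Here the pole term is $2.499+1.335\,\mathrm i$ and the full function is $1/J=2.487+1.670\,\mathrm i$. The ratio is therefore about $8.5$, for all three responses and at any coupling where the amplitudes in (21) are nonzero. For the pure contact interaction at $\Delta/\mu=1/2$, it is $0.37$ for the density and $1.8$ for the modulus [6].

**The unitary limit.** At $1/a=0$ the two Bragg amplitudes in (21) vanish, and we go one step further in (10). The probe strength $s_h$ is now a pure $d$ wave, so $s_h=K\eta$ with $\eta=s_h/K_2$. Set $s'=\beta^T(1-C_0R)^{-1}e_h(0)$ and $w=s'-D\eta$.

The first term of (10) is a real constant plus $Q\langle s',\kappa s'\rangle+O(Q^2)$. Moreover,

$$\tilde s_h=s_h+QD\kappa s'+O(Q^2)=N\eta+Q(D\kappa w-\kappa\eta)+O(Q^2).$$

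Inserting this in (10), and taking the limit of $QN^{-1}$ as in (12) with all the higher waves interacting, we find

$$\chi_{hh}=\text{const}+Q\Big[\langle w,\kappa w\rangle+\langle\eta,\kappa\eta\rangle-\frac{\langle0|D\kappa w-\kappa\eta\rangle^2}{(1+D_0^2)J}\Big]+o(Q).\tag{23}$$

The threshold structure of $\chi_{\rho\rho}$ is then of order $q^5$ instead of $q^3$. It has the same denominator $J$, but a background reappears.

## 5 In the weakly interacting limit

Are the couplings $K_\ell$ nonzero in an atomic gas? For $k_Fa\to0^-$ we can answer at leading order within superfluid Fermi-liquid theory [20]. This section relies on that theory and makes no claim about the exact many-body problem.

Let $\lambda=2k_Fa/\pi$ and $N_F=mk_F/2\pi^2$. Let $\theta$ be the angle between two Fermi wave vectors, $x=\sin(\theta/2)$, and $\mathcal L(x)=\ln\frac{1+x}{1-x}$. At second order, the pair interaction [8, 9] and the spin-symmetric Landau function [21] are

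$$N_FV_{\rm pair}=\text{const}+\lambda^2\,\frac{1-x^2}{4x}\,\mathcal L(x),\qquad F^s=\text{const}+\lambda^2\,\frac{1-2x^2}{2x}\,\mathcal L(x).\tag{24}$$

In $V_{\rm pair}$ we have replaced $\theta$ by $\pi-\theta$, which does not affect even waves.

At $k_0=k_F$ one has $\alpha_3=\alpha_1$ and $\alpha_2=0$, so the two interactions add in $K_\ell$. The factor $(1-C_0R)^{-1}$ gives a relative correction of order $\lambda^2\ln(\mu/\Delta)=O(\lambda)$. At leading order, $K_\ell=\alpha_1^2\lambda^2c_\ell/N_F$, where $\lambda^2c_\ell$ is the angular average of $(N_FV_{\rm pair}+F^s)P_\ell$. With $v_F=k_F/m$, this reads

$$\frac{K_\ell}Q=\frac{\pi\Delta}{v_Fq}\,\lambda^2c_\ell,\qquad c_\ell=\frac12\int_0^1(3-5x^2)\,\mathcal L(x)\,P_\ell(1-2x^2)\,\mathrm dx .\tag{25}$$

Since $\int_0^1x^{2n}\mathcal L\,\mathrm dx=(2\ln2+\sum_{j=1}^n1/j)/(2n+1)$, each $c_\ell$ is a rational number plus $\ln2$ times

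$$\int_0^1(3-5x^2)P_\ell(1-2x^2)\,\mathrm dx=\frac3{2\ell+1}+\frac5{(2\ell-1)(2\ell+1)(2\ell+3)} .$$

This coefficient is a positive rational number and $\ln2$ is irrational. Hence $c_\ell\neq0$ for every even $\ell\ge2$. In particular,

$$c_2=\frac{68\ln2-59}{105}\simeq-0.113 .$$

The $d$ wave takes over when $|K_2|\approx Q$, that is, at

$$\frac{v_Fq}{\Delta}\approx0.14\,(k_Fa)^2 .\tag{26}$$

The density response of [6] thus requires $0.14\,(k_Fa)^2\ll v_Fq/\Delta\ll1$. If (26) is extrapolated to $k_F|a|\approx1$, this window is less than a decade wide. Around the scale (26), one must use (11) with the couplings (25). The limit (21) is reached only well below it. The approach is not uniform in the coupling, because the $q^3$ amplitude in (21) is smaller than the contact one by a factor of order $(\Delta/\mu k_Fa)^2$.

## 6 Conclusion

We have obtained the zero-temperature RPA response of a paired Fermi gas near its pair-breaking threshold, for interactions in any number of partial waves. The contact theory is the exceptional case in which every threshold coupling $K_\ell$ vanishes. A nonzero $d$-wave coupling makes the small-$q$ density response proportional to the modulus-modulus response. When all higher waves interact and the $s$ wave has zero range, the line shape is $1/J(\zeta)$ and the pole is that of Andrianov and Popov throughout the $\mu>0$ side of the crossover. Away from unitarity, the mode then dominates the threshold absorption, so the order parameter need not be measured.

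These results are asymptotic in $q$, and estimate (26) indicates that the new regime lies at small wave numbers, where the signal is weak. The RPA also omits decay into phonons and the fluctuation shift discussed in [15]. A real $s$-wave detuning changes the common line shape according to (14) and preserves the proportionality (13). Its value in the strongly interacting gas remains to be calculated.
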